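\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A fixed point theorem for self dual cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected oriented smooth Riemannian manifold of dimension $n=2m$. The operator $\tau=i^{m^2}\ast$ is an involution of the space $\cH^m$ of complex harmonic $m$-forms. The Lefschetz number of an orientation preserving isometry $f$ for the signature complex is
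$$\Sign(f)=\Tr(\tau f^*|_{\cH^m}).$$
It was expressed through fixed point data by Atiyah and Bott \cite{AB} when the fixed points are isolated, and by Atiyah and Singer \cite{AS} in general. Heat equation proofs are given in \cite{DP} and \cite{BGV}.

This number can be read off from the graph of $f$. Write $\alpha(x)$ and $\beta(y)$ for the pullbacks of forms from the two factors of $M\times M$, and $\delta$ for the diagonal. If $\{h_j\}$ is a real orthonormal basis of $\cH^m$ and $T$ is a closed $n$ dimensional current on $M\times M$, put
$$\Sign(T)=i^{-m^2}\sum_jT\big(h_j(x)\wedge h_j(y)\big).$$
For the graph of $f$ this is $\Sign(f)$. Stern \cite{St} asked which submanifolds and currents admit Lefschetz formulas. For the signature complex he isolated the condition
\begin{equation}\label{sd}
T\big(\alpha(x)\wedge\beta(y)\big)=T\big(\ast\alpha(x)\wedge\ast\beta(y)\big)\quad\mbox{for all $m$-forms }\alpha,\beta .
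\end{equation}
Following him, we call such a current \emph{self dual in middle dimension}, or simply self dual. By a \emph{conformal map} we always mean an orientation preserving conformal local diffeomorphism. With our sign conventions his result reads as follows.

\begin{theorem}[Stern \cite{St}]\label{stern}
Suppose that the closed submanifold $V\subset M\times M$ is locally the graph of a conformal map $f$ and is transverse to $\delta$. At a fixed point $b$, write $df_b$ as $\mu>0$ times a rotation with oriented angles $\vartheta_1,\dots,\vartheta_m$. Then $\Sign([V])$ is the sum over $V\cap\delta$ of the numbers
\begin{equation}\label{nu1}
\nu=\prod_{j=1}^m\frac{2i\mu\sin\vartheta_j}{1-2\mu\cos\vartheta_j+\mu^2}.
\end{equation}
\end{theorem}

Two questions remain after this theorem. What happens without transversality? And which other cycles satisfy (\ref{sd})? For the Dolbeault complex the second question is answered by the theorems of King \cite{K} for positive currents, of Harvey and Shiffman \cite{HS} under a hypothesis on the support, and of Alexander \cite{Al} in general: an integral cycle of type $(k,k)$ is a holomorphic chain. This also describes the self dual cycles when $n=2$.

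We answer both questions in every even dimension $n\ge4$. By an \emph{integral cycle} we mean a closed integer rectifiable $n$-current of finite mass on $M\times M$ \cite{Fed}. We prove (Theorem \ref{structure}) that every self dual integral cycle is a finite integer combination of smooth immersed conformal correspondences, plus a cycle on which both sides of (\ref{sd}) vanish. We then compute $\Sign(T)$ for every such cycle as a sum of explicit local terms (Theorem \ref{lefschetz}). The cycle is not assumed to be smooth, positive, or transverse to $\delta$. Nothing is assumed about its support or its number of sheets, and the metric need not be analytic.

Lefschetz formulas for smooth correspondences are discussed by Tu \cite{Tu}. Conformal index formulas were obtained by Perrot \cite{Pe} for local maps of the plane and by Ponge and Wang \cite{PW} for groups of diffeomorphisms. As in \cite{PW}, we use the theorem of Ferrand \cite{Fer} and Schoen \cite{Sc} to find invariant metrics. This makes the removal of transversality short, and the main work is the structure theorem. For graphs of single valued maps, that theorem corresponds to the regularity of weakly conformal maps; see Iwaniec and Martin \cite{IM} and Shachar \cite{Sh}. From Donaldson and Sullivan \cite{DS} and from \cite{IM} we take the idea that conformality becomes a linear condition on forms of middle degree.

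The difficulty is that the multiplicities may have both signs. The number of sheets is then not bounded by a degree, and pairs of opposite sheets might appear along a dense set. We use three ideas to exclude this. First, $T$ commutes with the Hodge projection. This gives a kernel on $M\times M$ which is harmonic in each variable and has its poles on $T$. Second, the closure of the set of poles obeys a maximum principle, modelled on the theorems of Hartogs and Levi in complex analysis. (Continuation of a mixed Green kernel also occurs in recent work on the anisotropic Calder\'on problem \cite{Cal}, which we do not use.) Third, the composition of $T$ with its transpose contains the diagonal with multiplicity equal to the sum of the \emph{squares} of the multiplicities of $T$. This replaces positivity.

Section 2 computes the local terms and states the theorems. Sections 3 to 5 develop the kernel and its local consequences. In Section 6 curvature invariants give an open set over which $T$ is smooth, and in Section 7 we enlarge this set to all of $M$. The maximum principle is proved in an appendix.

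\section{Signature}

From now on $n\ge4$. A \emph{conformal correspondence} is a closed connected $n$-manifold $V$ with covering maps $p_1,p_2:V\to M$ such that the local maps $f=p_2p_1^{-1}$ are conformal. We orient $V$ by $p_1$ and write $[V]$ for its image current under $(p_1,p_2)$. Its \emph{fixed set} is $\{p_1=p_2\}\subset V$.

The operator $V^*=p_{1*}p_2^*$ satisfies $[V](\alpha(x)\wedge\beta(y))=\int_M\alpha\wedge V^*\beta$, so $\Sign([V])=\Tr(\tau V^*|_{\cH^m})$. This depends only on the conformal class of $g$. On $m$-forms, $V^*$ commutes with $\ast$. Hence $[V]$ is self dual, and $V^*$ preserves the exact, the coexact and the harmonic $m$-forms. Since $\tau$ exchanges the first two spaces,
\begin{equation}\label{heat}
\Sign([V])=\Tr(\tau V^*e^{-t\Delta})\qquad(t>0).
\end{equation}
The trace may be taken on $m$-forms or on all forms, since the signature involution reverses degrees. As $t\to0$ it localizes at the fixed set. A transverse fixed point contributes $\Tr(\tau\,df^*|_{\Lambda^m})/|\det(I-df)|$ (see \cite{Ko}, \cite{St}), which equals (\ref{nu1}).

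Suppose that the maps $f$ are isometries. A component $S$ of the fixed set is then a closed submanifold, and $f$ lifts to an isometry of a tubular neighborhood of $S$ in $V$. The local equivariant index theorem \cite[Theorem 6.11]{BGV} involves only such a neighborhood. It shows that $S$ contributes the Atiyah--Singer term \cite[Section 6]{AS}
\begin{equation}\label{nu2}
\nu(S)=\int_S\ \prod_l x_l\coth\frac{x_l}{2}\ \prod_j\coth\frac{y_j-i\vartheta_j}{2}.
\end{equation}
Here $\pm x_l$ are the Chern roots of the complexified tangent bundle of $S$. The normal bundle is formally split into oriented planes with Euler classes $y_j$, on which $df$ rotates by $\vartheta_j$. As in \cite{AS}, coefficients are twisted if $S$ is not orientable.

Now let $V$ be arbitrary. The maps $f$ lift to conformal diffeomorphisms of the universal cover $\tilde M$. By \cite{Fer}, \cite{Sc}, the conformal group of a connected Riemannian manifold preserves a metric in the conformal class, unless the manifold is conformally $\IR^n$ or $S^n$. So there are three cases.

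If there is an invariant metric on $\tilde M$, it descends to $M$ and makes the maps $f$ isometries. If $\tilde M=\IR^n$, the deck transformations are similarities without fixed points, hence isometries. For the resulting flat metric on $M$, the maps $f$ have a constant ratio $\mu$. Either $\mu=1$, or all fixed points are transverse. If $\tilde M=S^n$, then $M=S^n$, because $n$ is even and $M$ is oriented. Then $V$ is the graph of a M\"obius map. This map is conjugate to a rotation, or has two fixed points with $\mu\ne1$, or is parabolic. In the last case there is one fixed point, and $\Sign([V])=0$ because $H^m(S^n)=0$. Letting $t\to0$ in (\ref{heat}) gives the following.

\begin{proposition}\label{smoothcase}
For every conformal correspondence $V$ we have $\Sign([V])=\sum_S\nu(S)$, where $S$ runs over the components of the fixed set. Each $S$ is of one of three kinds.
\begin{enumerate}
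\item[(a)] It is a point at which $\mu\neq1$. Then $\nu(S)$ is given by (\ref{nu1}).
\item[(b)] The maps $f$ are isometries of a metric conformal to $g$. Then $\nu(S)$ is given by (\ref{nu2}).
\item[(c)] It is the fixed point of a parabolic M\"obius map of $M=S^n$. Then $\nu(S)=0$.
\end{enumerate}
\end{proposition}

Call a current \emph{null} if it vanishes on $\alpha(x)\wedge\beta(y)$ for all $m$-forms $\alpha,\beta$. An example is $M\times\{\mathrm{point}\}$. Null cycles are self dual and have $\Sign=0$. The remaining sections prove that there are no further examples.

\begin{theorem}\label{structure}
Let $M$ be a closed connected oriented smooth Riemannian manifold of even dimension $n\ge4$. An integral cycle $T$ on $M\times M$ is self dual in middle dimension if and only if
$$T=\sum_{j=1}^Na_j[V_j]+T_0,$$
where the $a_j$ are integers, the $V_j$ are conformal correspondences, and $T_0$ is a null integral cycle.
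\end{theorem}

Together with Proposition \ref{smoothcase}, this gives our extension of Theorem \ref{stern}.

\begin{theorem}\label{lefschetz}
For $M$ as above and every self dual integral cycle $T$,
$$\Sign(T)=\sum_{j=1}^Na_j\sum_S\nu(S),$$
where $S$ runs over the components of the fixed set of $V_j$. In particular, if $\Sign(T)\ne0$, then the support of $T$ meets $\delta$.
\end{theorem}

\begin{remark}
Rectifiability cannot be omitted from Theorem \ref{structure}. On a flat torus, a smooth average of graphs of translations is closed and self dual, but is not of the stated form. We do not treat such diffuse currents, nor the extended conformal pairs of excess dimension in \cite{St}.
\end{remark}

\section{The Hodge kernel}

Fix a self dual integral cycle $T$. Multiplying $\alpha$ and $\beta$ by functions, we see that at almost every point the bilinear form $\omega(\alpha,\beta)$, obtained by evaluating $\alpha(x)\wedge\beta(y)$ on the tangent plane of $T$, is invariant under $\ast\otimes\ast$.

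Suppose $\omega\ne0$. If a covector $\xi\neq0$ on the first factor annihilated the plane, then $\omega(\alpha,\cdot)$ would vanish for $\alpha$ in $\xi\wedge\Lambda^{m-1}$ and in $\ast(\xi\wedge\Lambda^{m-1})$. These spaces span $\Lambda^m$, so this is impossible. The same holds for the second factor. Thus the plane is the graph of an invertible map $A$, and $A^*$ commutes with $\ast$ on $\Lambda^m$. As in \cite{St}, write $A=\mathrm{diag}(\lambda_i)$ in oriented orthonormal bases. Then $\prod_{i\in I}\lambda_i=\prod_{i\notin I}\lambda_i$ whenever $|I|=m$, so $A$ is conformal and preserves orientation.

Split $T=T_c+T_0$ according to whether $\omega\ne0$ or $\omega=0$. The current $T_0$ is null, but we do not yet know that it is closed. Put $K=\supp T_c$. The current $T_c$ is carried by a rectifiable Borel set $R\subset K$, with tangent maps $A_{x,y}$ and nonzero integer multiplicities $\theta(x,y)$, taken relative to the orientation of $M$. By the area formula, a subset of $R$ has measure zero exactly when either of its projections does, and almost all fibers are finite. After discarding a set of measure zero, all the fibers
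$$R_x=\{y:(x,y)\in R\},\qquad R^y=\{x:(x,y)\in R\}$$
are finite. Define $K_x$ and $K^y$ similarly. At this stage they could be all of $M$.

For an $m$-form $\beta$ set
\begin{equation}\label{op}
T\beta(x)=\sum_{y\in R_x}\theta(x,y)\,A_{x,y}^*\beta(y).
\end{equation}
Exchanging the factors gives a self dual cycle $T^t$, and everything we prove for $T$ also holds for $T^t$. For bounded forms, $T\beta$ is integrable and
$$T\big(\alpha(x)\wedge\beta(y)\big)=\int\alpha\wedge T\beta=\int T^t\alpha\wedge\beta .$$
The operator $T$ commutes with $\ast$. Since the current $T$ is closed,
\begin{equation}\label{dT}
\int d\gamma\wedge T\beta=\pm T\big(\gamma(x)\wedge d\beta(y)\big)
\end{equation}
for smooth $\beta$ and smooth $(m-1)$-forms $\gamma$. So $T$ takes closed forms to closed forms. It takes exact forms to exact forms, because their images pair to zero with all closed forms. Using $\ast$, we see that it respects the whole Hodge decomposition. If $P$ is the orthogonal projection onto the exact $m$-forms, we therefore have
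\begin{equation}\label{comm}
TP\beta=PT\beta\qquad\mbox{for smooth }\beta.
\end{equation}

We call a form on an open set \emph{harmonic} if it is closed and coclosed. We shall use strong unique continuation: a solution of $\Delta\alpha=0$ on a connected open set is zero if it vanishes to infinite order at one point \cite{Ar}.

The operator $P=dd^*\Delta^{-1}$ is pseudodifferential of order zero. Away from $\supp\beta$, write $P\beta(x)=\int p(x,z)\wedge\beta(z)$. The double form $p$ is smooth off $\delta$ and harmonic in each variable. Differentiating the Newtonian kernel shows that its leading term in normal coordinates is $p_0(x-z)$, where, as an endomorphism of $\Lambda^m$,
$$p_0(v)=c_n|v|^{-n}\big(2|v|^{-2}\,v\wedge\iota_v-1\big),\qquad c_n\ne0 .$$
The expansion may be differentiated. The factor in parentheses is a reflection, so $p_0(v)$ is invertible. Hence a finite sum $\sum_ja_jp(y_j,\cdot)$, with distinct points $y_j$ and nonzero linear maps $a_j$, determines the $y_j$ and the $a_j$ through its poles. Define
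$$F(x,z)=T^t\big(p(x,\cdot)\big)(z).$$
For fixed $z$, this is a combination of the forms $p(\cdot,x')$ with $x'\in R^z$. It is therefore harmonic in $x$ off the finite set $R^z$.

\begin{lemma}\label{kernel}
For almost every $z$, we have $F(\cdot,z)=T(p(\cdot,z))$ almost everywhere.
\end{lemma}

\begin{proof}
Choose $z$ to be a Lebesgue point of $T^t\alpha$ and of the function $z'\mapsto\sum_{x\in R^{z'}}\phi(x)|\theta|\,|A|^{-m}$, for all continuous $\alpha$ and $\phi$. By separability almost every $z$ qualifies. Let $\beta_\epsilon$ be smooth, of size $O(\epsilon^{-n})$, supported within distance $\epsilon$ of $z$, and convergent to a point mass at $z$. The point mass selects a component of the double forms, which we suppress.

By (\ref{op}), $TP\beta_\epsilon\to T(p(\cdot,z))$ pointwise off $R^z$. Let $\chi$ be a cutoff function equal to $1$ near $R^z$. By the choice of $z$, we have $P(\chi T\beta_\epsilon)\to F(\cdot,z)$ off $\supp\chi$, and $(1-\chi)T\beta_\epsilon\to0$ in $L^1$. Since $P$ is of weak type $(1,1)$ \cite{Stein}, $P((1-\chi)T\beta_\epsilon)\to0$ in measure off $\supp\chi$. Now use (\ref{comm}) and shrink $\supp\chi$.
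\end{proof}

We need a local version. A \emph{ball} will mean an open Euclidean ball whose closure lies in a coordinate chart. A \emph{window} is a product $X\times Y$, with $X$ open and $Y$ a ball, such that $K\cap(\bar X\times\partial Y)=\emptyset$. We also allow $Y=M$. Let $T_Y$ denote (\ref{op}) with the sum restricted to $y\in Y$.

\begin{lemma}\label{window}
Let $X\times Y$ be a window. If $\beta$ is harmonic on $Y$, then $T_Y\beta$ is harmonic on $X$. For almost every $z\in Y$, the form $T_Y(p(\cdot,z))$ agrees almost everywhere on $X$ with a form $F_Y(\cdot,z)$ which differs from $F(\cdot,z)$ by a harmonic form.
\end{lemma}

\begin{proof}
We may assume that $Y$ is a ball. The fibers $K_x$, $x\in X$, miss a thin shell around $\partial Y$. A closed $m$-form on the shell, or on its inner half, is exact, since $0<m<n-1$. Cutting off a primitive in the shell, we obtain a closed form $\tilde\beta$ on $M$ with $T\tilde\beta=T_Y\beta$ on $X$. So $T_Y\beta$ is closed on $X$, and so is $T_Y\ast\beta$. For $z\in Y$ take the shell to miss $z$, and apply the same argument to $p(\cdot,z)$ outside $Y$. It shows that $(T-T_Y)(p(\cdot,z))$ is harmonic on $X$. Now use Lemma \ref{kernel}.
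\end{proof}

In particular, for \emph{every} $x_0\in X$, the form $F_Y(\cdot,z)$ is smooth near $x_0$ for almost every $z\in Y$.

Call a smooth function $\varphi$ a \emph{weight} if $d\varphi\neq0$ and the Hessian of $\varphi$ has positive trace on every $2$-plane containing $\nabla\varphi$. If $t$ vanishes at a point and $dt\ne0$ there, then $t+\Lambda t^2$ is a weight near that point for large $\Lambda$. The following is proved in the appendix.

\begin{proposition}\label{max}
Let $(x_0,y_0)\in K$, and let $\varphi$ and $\psi$ be weights near $x_0$ and $y_0$. Then the restriction of $\varphi(x)+\psi(y)$ to $K$ does not have a local maximum at $(x_0,y_0)$.
\end{proposition}

We shall often use the following elementary fact. If $O$ is a nonempty proper open subset of a connected manifold, then some ball in $O$ has a boundary point outside $O$.

\begin{lemma}\label{fiber}
Let $D$ be a ball, $x_0\in\partial D$, and $Y$ a connected open set. Suppose that each point of $\{x_0\}\times Y$ has a neighborhood missing $K\cap(D\times M)$. Then $K_{x_0}\cap Y$ is empty or equal to $Y$.
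\end{lemma}

\begin{proof}
Otherwise some ball in $Y\setminus K_{x_0}$ has a boundary point $y_0\in K_{x_0}\cap Y$. Using smaller tangent balls, choose weights $\varphi,\psi$ vanishing at $x_0,y_0$ such that locally $\{\varphi\ge0\}\subset D\cup\{x_0\}$ and $\{\psi\ge0\}\cap K_{x_0}=\{y_0\}$. Maximize $k\varphi(x)+\psi(y)$ over the part of $K$ in a small closed neighborhood of $(x_0,y_0)$. The maximum is nonnegative, so the maximum points tend to $(x_0,y_0)$ as $k\to\infty$. They are eventually interior, contrary to Proposition \ref{max}.
\end{proof}

\section{Conformal maps}

If $f$ is conformal and $f^*g=e^{2u}g$, then
\begin{equation}\label{prolong}
\begin{aligned}
\nabla df(v,v')&=df\big(du(v)v'+du(v')v-g(v,v')\nabla u\big),\\
\nabla^2u&=du\otimes du-\tfrac12|du|^2g+\mathsf S-f^*\mathsf S,
\end{aligned}
\end{equation}
where $\mathsf S$ is the Schouten tensor. Along any curve this is an ordinary differential equation for the $2$-jet $(f,df,du)$. So a conformal map on a connected set is determined by its $2$-jet at one point. Likewise the $2$-jet determines the Taylor series of a map which is conformal to infinite order at a point.

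Given a conformal $2$-jet at a point $c$ of a chart, we can solve (\ref{prolong}) along the straight rays from $c$. The resulting map is the \emph{radial extension} $\hat f$. It depends smoothly on the jet. It need not be conformal, but it agrees with any conformal map having that jet on a convex neighborhood of $c$.

Let $f_1,\dots,f_k$ be distinct conformal maps on a closed ball $\bar D$, and let $a\in\partial D$. Take a small ball $D'\subset D$ tangent to $\partial D$ at $a$. Let $c$ be its center and $B$ the concentric ball of twice the radius. The radial extensions $\hat f_j$ from $c$ exist on $\bar B$. They have the same Taylor series at $a$ as the $f_j$, and their derivatives are bounded independently of $D'$. Let $\Sigma\subset\bar B$ be the set where two of them agree.

Suppose $f_i(a)=f_j(a)$ with $i\ne j$. If the differentials at $a$ differ, their difference has rank at least $2$, because an orientation preserving similarity that fixes a hyperplane pointwise is the identity. If they agree, then by (\ref{prolong}) the quadratic term of $f_i-f_j$ is the image under $df_i$ of $b(v)v-\frac12|v|^2b^\sharp$, for some covector $b\ne0$. This vanishes only at $v=0$. Hence, for small $D'$, the set $\Sigma$ lies in finitely many submanifolds of codimension at least $2$. The same argument at interior points shows that distinct conformal maps agree only on a set of measure zero.

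For almost every $x\in B$, the segment $[c,x]$ therefore misses $\Sigma\setminus D'$. For such $x$ and small $\eta$ define the \emph{tubes}
\begin{equation}\label{tubes}
C_s=\{x':\mathrm{dist}(x',[c,c+s(x-c)])<\eta\},\qquad0\le s\le1,
\end{equation}
using Euclidean distance. They are convex, $C_0\subset D'$, and their closures lie in $B$ and miss $\Sigma\setminus D'$. Every point of $\partial C_s$ lies on the boundary of a ball in $C_s$. Also $C_s=\bigcup_{s'<s}C_{s'}$ for $s>0$.

We next control conformal maps up to the boundary. Put $w=1+e^u+|du|$. By (\ref{prolong}), $|dw|\le Cw^2$, so $1/w$ is uniformly Lipschitz on a ball $D$. In particular, on the part of $D$ within distance $c_0/w(x)$ of $x$, with $c_0$ a small constant, both $w$ and $e^u$ vary by bounded factors.

\begin{lemma}\label{compact}
Suppose that a family of conformal maps $D\to M$ satisfies the following conditions uniformly.
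\begin{enumerate}
\item[(i)] The function $e^u$ has a positive lower bound on each compact subset of $D$.
\item[(ii)] For each $\eta>0$ there is $L$ such that $e^u\le\eta w$ wherever $w\ge L$.
\end{enumerate}
Then the maps extend smoothly to $\bar D$. Their closure in $C^\infty(\bar D,M)$ is compact and consists of maps conformal on $\bar D$. The hypotheses hold for a single map with $\int_De^{nu}<\infty$.
\end{lemma}

\begin{proof}
By (i) and (\ref{prolong}), it is enough to bound $w$. Fix a small $\eta$ and take $L\ge1/\eta$. Where $w\ge L$, the quantities $|du|$ and $w$ are comparable. There the vector field $Z=-2\nabla u/|du|^2$ satisfies $\nabla Z=I+O(\eta^2)$, by (\ref{prolong}).

Suppose that $w(x_i)=1/r_i\to\infty$ for some sequence of maps and points. Let $x(t)$, $0\le t\le t_0$, be a unit speed segment in $D$ from $x_i$ to a fixed compact subset of $D$. Choose $t_0$ small and independent of $i$, so that $w\ge L$ on the segment. Along it,
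$$Z=t\dot x+O\big(r_i+(\eta^2+t_0)t\big).$$
So $|Z-t\dot x|\le t/10$ for $t\ge C_1r_i$. For these $t$,
$$\frac{du}{dt}=-\frac{2\langle Z,\dot x\rangle}{|Z|^2}\le-\frac4{3t}.$$
At $t=C_1r_i$ we have $e^u\le w\le C/|Z|\le C'/r_i$. Hence $e^{u(x(t_0))}=O(r_i^{1/3})$, contrary to (i).

For a single map, (i) is clear. Also $(e^u/w)^n$ at $x$ is at most a constant times the integral of $e^{nu}$ over the part of $D$ within $c_0/w(x)$ of $x$. If $e^{nu}$ is integrable, this gives (ii).
\end{proof}

\section{Sheets}

We say that $T$ is \emph{regular} at a point of $M\times M$ if $T_c$ is, near that point, a finite integer combination of graphs of conformal maps. Given an open set $Y$, we call $x$ \emph{good for $Y$} if it has a neighborhood $X$ such that $T_c$ on $X\times Y$ is a finite combination, with nonzero coefficients, of graphs of distinct conformal maps $X\to Y$. The germs of these maps are the \emph{sheets}. When $Y=M$ we just say \emph{good}.

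By the uniqueness in (\ref{prolong}), the sheets form a covering space of the open set of good points. Over a ball $D$ of good points they are conformal maps $D\to Y$. They satisfy $\int_De^{nu}<\infty$ because $T$ has finite mass. By Lemma \ref{compact}, they extend conformally to $\bar D$.

\begin{lemma}\label{smooth}
Let $X\times Y$ be a window, and let $E$ have positive lower density at $x_0\in X$. Suppose that for $x\in E$ the set $R_x\cap Y$ consists of points $y_1(x),\dots,y_N(x)$, with constant multiplicities $\theta_j$ and tangent maps $A_j(x)$. Suppose that, as $x\to x_0$ in $E$, the $y_j$ tend to distinct points $y_j^0$ and the $A_j$ tend to invertible maps.
\begin{enumerate}
\item[(a)] Near $x_0$, each $y_j$ agrees almost everywhere on $E$ with a smooth map.
\item[(b)] If $\#(R_x\cap Y)\le N$ for almost every $x\in X$, then $x_0$ is good for $Y$, with $N$ sheets.
\end{enumerate}
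\end{lemma}

\begin{proof}
Trivialize $\Lambda^m$ locally. Put $a_j=\theta_jA_j^*|_{\Lambda^m}$, with limit $a_j^0$. Consider $\sum_ja_jp(y_j,z)$ as a function of arbitrary points $y_j$ and matrices $a_j$. Suppose that its derivative at $(y^0,a^0)$ in a direction $(\dot y,\dot a)$ vanishes for almost all $z\in Y$. The poles of order $n+1$ give $\dot y=0$, and then those of order $n$ give $\dot a=0$. So we can choose $z_1,\dots,z_r$, outside any given set of measure zero, such that
$$\Phi(y,a)=\Big(\sum_ja_jp(y_j,z_l)\Big)_{l=1}^r$$
is an immersion at $(y^0,a^0)$. Let $\Psi$ be a smooth local left inverse of $\Phi$. By Lemma \ref{window},
$$(\tilde y,\tilde a)(x)=\Psi\big((F_Y(x,z_l))_l\big)$$
is smooth near $x_0$ and equals $(y,a)(x)$ almost everywhere on $E$. This proves (a).

For (b), choose small disjoint balls $Y_j$ about the $y_j^0$, and then a much smaller ball $B$ about $x_0$, with $\tilde y_j(\bar B)\subset Y_j$. We discard the null set of $x$ for which the bound in (b) fails, or for which Lemma \ref{window} fails at some $z_l$ or on a set of $z$ of positive measure. Let $G\subset B$ be the set of $x$ such that $R_x$ meets every $Y_j$. It has positive measure.

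For $x\in G$ there is exactly one point of $R_x$ in each $Y_j$ and no other in $Y$. The map $\Phi$ is linear in $a$, and is uniformly injective in $a$ for $y$ near $y^0$. Since $F_Y(\cdot,z_l)$ is continuous at $x_0$, the coefficients $a(x)$ are close to $a^0$. Thus $(y,a)=(\tilde y,\tilde a)$ on $G$. It now suffices to show that $G$ has full measure in $B$. Indeed, $d\tilde y_j$ is then conformal almost everywhere, hence everywhere near $x_0$, and the integer multiplicities are continuous.

Choose a cutoff $\chi$ with $T_Y\beta=T(\chi\beta)$ on $X$. Regard $\sigma_x:\beta\mapsto T(\chi\beta)(x)$ as an element of the Hilbert space of linear maps from the Sobolev space $H^s$ to $\Lambda^m_x$, where $s>m+1$. The form $\sigma$ is integrable. By (\ref{dT}) and self duality, $(d+d^*)\sigma$ is a Hilbert space valued measure of finite variation. Up to a smooth term, $\sigma=Q(d+d^*)\sigma$ with $Q$ pseudodifferential of order $-1$.

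For a small vector $h$, split $Q$ in coordinates at frequency $1/|h|$. The high frequency part maps measures to $L^1$ with norm $O(|h|)$. The difference quotient of the low frequency part has order zero uniformly in $h$, so it is uniformly of weak type $(1,1)$, also for Hilbert space valued data \cite{Stein}. Therefore
\begin{equation}\label{weak}
\big|\{x\in B:\|\sigma_{x+h}-\sigma_x\|>\Lambda\}\big|\le C|h|/\Lambda\qquad(\Lambda>0).
\end{equation}

On $G$ the norm $\|\sigma_x\|$ is bounded. We claim that $\|\sigma_{x_k'}\|\to\infty$ whenever $x_k\in G$ and $x_k'\in B\setminus G$ have a common limit $x_\infty$. If not, pass to a subsequence along which $\sigma_{x_k'}$ converges weakly, its supports converge, and these supports miss one fixed $Y_j$. The limit $\sigma_\infty$ is supported on at most $N$ points, none in $Y_j$. For almost every $z$, continuity of $F_Y(\cdot,z)$ at $x_\infty$ gives
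$$\sigma_\infty\big(p(\cdot,z)\big)=F_Y(x_\infty,z)=\sum_i\tilde a_i(x_\infty)\,p(\tilde y_i(x_\infty),z).$$
The left side is smooth on $Y_j$ and the right side has a pole there. This proves the claim.

By the claim and (\ref{weak}), the set of $x\in G$ with $x+h\in B\setminus G$ has measure $o(|h|)$. So the characteristic function of $G$ has zero distributional gradient in $B$, and $G$ has full measure.
\end{proof}

By Lusin's theorem, almost every $x_0\in X$ satisfies the general hypotheses of Lemma \ref{smooth}, with $N=\#(R_{x_0}\cap Y)$.

\begin{proposition}\label{bounded}
Let $X\times Y$ be a window with $X$ connected. If $\#(R_x\cap Y)$ is essentially bounded on $X$, then every point of $X$ is good for $Y$.
\end{proposition}

\begin{proof}
Let $N$ be the essential supremum. Let $O\subset X$ be the open set of points that are good for $Y$ with $N$ sheets. It is nonempty by Lemma \ref{smooth}(b). Let $D\subset O$ be a ball and $a\in\partial D\cap X$. We must show that $a\in O$. The sheets $f_j$ over $D$ extend to $\bar D$. If the $f_j(a)$ are distinct, Lemma \ref{smooth}(b) applies.

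In general, form $B\subset X$, the extensions $\hat f_j$, and the tubes (\ref{tubes}). If $C_s\subset O$, the sheets over $C_s$ are the $\hat f_j$. Their values are distinct on $\partial C_s\setminus D'$, so $\bar C_s\subset O$ by the case just treated. Hence $C_1\subset O$. It follows that the $\hat f_j$ are conformal at almost every point of $B$, hence on $B$, and that $T_c$ on $B\times Y$ is the corresponding combination of their graphs. So $a\in O$.
\end{proof}

Call $x_0$ \emph{tame} if there are smooth germs $f_1,\dots,f_N$, conformal to infinite order at $x_0$, with the following property. On a set of positive lower density at $x_0$, the fiber $R_x$ consists of the distinct points $f_j(x)$, with tangent maps $df_j$ and constant multiplicities $\theta_j$.

A smooth function that vanishes on a set of positive lower density at $x_0$ vanishes to infinite order there. So almost every point is tame, by Lemma \ref{smooth}(a). Every boundary point of a ball of good points is also tame.

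\begin{lemma}\label{tame}
Suppose that $x_0$ is tame and that each $f_j$ has the same $2$-jet at $x_0$ as a conformal map $\phi_j$ defined near $x_0$. Then $x_0$ is good.
\end{lemma}

\begin{proof}
The maps $f_j$ and $\phi_j$ have the same Taylor series. Fix a small ball about $x_0$. For almost every $z$, the form $F(\cdot,z)-\sum_j\theta_j\phi_j^*p(\cdot,z)$ is harmonic off a finite subset of this ball, and vanishes to infinite order at $x_0$. So it is zero. Now fix $x$ and compare poles in $z$, using Lemma \ref{kernel}. We find that over the ball $T_c$ is the sum of the graphs of the $\phi_j$ with multiplicities $\theta_j$.
\end{proof}

\section{Curvature}

Let $W$ be the Weyl tensor. If $W\equiv0$, then $M$ is locally conformally flat, and every conformal $2$-jet is realized by a M\"obius map. By Lemma \ref{tame} all tame points are good. The set of good points is then nonempty and contains the boundary of each ball in it. So every point is good.

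Assume for the rest of this section that $W\not\equiv0$. On $\{W\neq0\}$ the metric $\hat g=|W|g$ depends only on the conformal class. On its oriented orthonormal frame bundle, let $\kappa_s$ be the $SO(n)$-equivariant map listing the components of the curvature and of its first $s$ covariant derivatives.

Restrict successively to the open subsets of $M$ over which $\kappa_0,\kappa_1,\dots$ have maximal rank. Stop when $\kappa_s$ and $\kappa=\kappa_{s+1}$ have the same constant rank. Among the stabilizers of the remaining values of $\kappa$, choose one that is minimal up to conjugacy. Let $M_*$ be the set over which the stabilizer is conjugate to this one. It is nonempty, and it is open by the slice theorem. Whether a point lies in $M_*$ depends only on the infinite jet of the oriented conformal structure there.

Over $M_*$, the map $\kappa$ takes values in a single orbit type stratum. The quotient $\mathcal B$ of this stratum by $SO(n)$ is a manifold, and $\kappa$ induces a map $\bar\kappa:M_*\to\mathcal B$ of constant rank, say $r$. Since almost every point is tame, we have $\bar\kappa(x)=\bar\kappa(y)$ at almost every point of $R\cap(M_*\times M_*)$. By continuity this holds on $K\cap(M_*\times M_*)$.

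\begin{lemma}\label{overlap}
Let $(x_0,y_0)\in K\cap(M_*\times M_*)$. The images under $\bar\kappa$ of small neighborhoods of $x_0$ and $y_0$ coincide near $\bar\kappa(x_0)$.
\end{lemma}

\begin{proof}
The images are $r$ dimensional submanifolds, and we may assume $r\geq1$. Choose $r$ functions on $\mathcal B$ that vanish at $\bar\kappa(x_0)$ and restrict to coordinates on both. Composing with $\bar\kappa$ gives a submersion $I$ to $\IR^r$ near $x_0$ and $y_0$. Let $K'$ be the part of $K$ where $d(x,x_0)\le\epsilon$ and $d(y,y_0)\le\epsilon$, with $\epsilon$ small. On $K'$ we have $I(x)=I(y)$. It suffices to show that this function takes every value $q$ with $|q|<\epsilon^2/2$.

Suppose that $q$ is omitted. Put
$$\Theta_1(x)=|I(x)-q|+d(x,x_0)^2,\qquad\Theta_2(y)=|I(y)-q|+d(y,y_0)^2 .$$
The minimum of $\Theta_1+\Theta_2$ on $K'$ is less than $\epsilon^2$, so it is attained at an interior point $(x_1,y_1)$. There the $\Theta_i$ are smooth, and $|d\Theta_i|$ has a positive lower bound independent of $\epsilon$ and $q$. Subtract constants so that $\Theta_1(x_1)=\Theta_2(y_1)=0$. On $K'$ we then have
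$$\Theta_1+\Theta_2\ge0,\qquad(\Theta_1-\Theta_2)^2\le8\epsilon^2\big(d(x,x_1)^2+d(y,y_1)^2\big).$$
For small $\epsilon$ and large $\Lambda$, the functions
$$\varphi=-\Theta_1+\Lambda\Theta_1^2-4\Lambda\epsilon^2d(\cdot,x_1)^2,\qquad\psi=-\Theta_2+\Lambda\Theta_2^2-4\Lambda\epsilon^2d(\cdot,y_1)^2$$
are weights near $x_1$ and $y_1$. On $K$ near $(x_1,y_1)$,
$$\varphi+\psi\le-(\Theta_1+\Theta_2)+\tfrac\Lambda2(\Theta_1+\Theta_2)^2\le0 .$$
This contradicts Proposition \ref{max}.
\end{proof}

We now use Cartan's equivalence theorem \cite[Chapters 8 and 14]{Ol}. Under our constant rank conditions it says the following. If two frames have the same value of $\kappa$, and the images under $\kappa$ of their small neighborhoods coincide near that value, then a local isometry carries one frame to the other. Here these images are open in the inverse images of the submanifolds in Lemma \ref{overlap}.

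Let $x_0\in M_*$ be tame. Each germ $f_j$ is an isometry of $\hat g$ to infinite order. So $f_j(x_0)\in M_*$ and $df_j$ preserves $\kappa$ at $x_0$. Also $(x_0,f_j(x_0))\in K$. By Lemma \ref{overlap} and Cartan's theorem, a local isometry has the same $1$-jet as $f_j$, and therefore the same $2$-jet. By Lemma \ref{tame}, $x_0$ is good. Arguing in each component of $M_*$ as in the flat case, we obtain the following.

\begin{proposition}\label{start}
If $W\equiv0$, every point of $M$ is good. Otherwise every point of the nonempty open set $M_*\subset\{W\ne0\}$ is good for both $T$ and $T^t$, and the sheets of both over $M_*$ take values in $M_*$.
\end{proposition}

\section{Continuation}

We shall cross the boundary of a set of good points in both factors at once. Let $X$ and $Y$ be connected open subsets of the two factors, and form the disjoint union $X\sqcup Y$. In this section a point of $X$ is called good if it is good for $Y$. A point of $Y$ is called good if it is good for $X$ with respect to $T^t$. Sheets go from each side to the other.

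Let $D$ be a ball. A family $\cF$ of conformal maps $\bar D\to X\sqcup Y$ is \emph{admissible} if it is compact in the $C^\infty$ topology and each $\gamma\in\cF$ has the following properties. The set $\gamma(D)$ consists of good points, there is at least one sheet over it, and the compositions $\gamma_1,\dots,\gamma_l$ of $\gamma$ with the sheets belong to $\cF$. We call the $\gamma_j$ the \emph{neighbors} of $\gamma$. Being neighbors is a symmetric relation.

\begin{lemma}\label{count}
Let $\cF$ be admissible, $a\in\partial D$, $\gamma\in\cF$, and $x_0=\gamma(a)\in X$.
\begin{enumerate}
\item[(a)] The set $K_{x_0}\cap Y$ consists of the points $\gamma_j(a)$.
\item[(b)] Let $y_0$ be one of these points. There is a number $k=k(x_0,y_0)$ such that every member of $\cF$ taking one of the values $x_0,y_0$ at $a$ has exactly $k$ neighbors taking the other.
\end{enumerate}
\end{lemma}

\begin{proof}
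For (a), apply Lemma \ref{fiber} to $Y\setminus\{\gamma_j(a)\}$ and to a small ball in $\gamma(D)$ with $x_0$ on its boundary. For generic $b\in D$, no neighbor of $\gamma_1$ sends $b$ to $x_0$. So $\gamma_1(b)\notin K_{x_0}$, and the first alternative of the lemma holds.

For (b), we first show that distinct neighbors of $\gamma$ have distinct $1$-jets at $a$. If two members of $\cF$ have the same $1$-jet at $a$, their images share an open cone with vertex at the image of $a$. The sheets over them therefore have the same Taylor series at the vertex. Suppose that $\gamma_1=f_1\gamma$ and $\gamma_2=f_2\gamma$ have the same $1$-jet. Using the preceding observation repeatedly, we see that $(f_1^{-1}f_2)^l\gamma$ is the Taylor series of a member of $\cF$ for every $l\geq1$. Its quadratic term is unbounded in $l$ unless $f_1$ and $f_2$ have the same $2$-jet. By compactness they do, and $\gamma_1=\gamma_2$.

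Next let $f_j$ run over the sheets over $\gamma$ that send $x_0$ to $y_0$. They have multiplicities $\theta_j$ and distinct differentials $A_j$ at $x_0$. By (a) there is a small window $X_1\times Y_1$ about $(x_0,y_0)$. For almost every $z\in Y_1$, the Taylor series of $F_{Y_1}(\cdot,z)$ at $x_0$ is that of $\sum_j\theta_jf_j^*p(\cdot,z)$. Take the leading term of each Taylor coefficient as $z\to y_0$. In normal coordinates these terms form the Taylor series at $x=0$ of the rational function
$$x\mapsto\sum_j\theta_jA_j^*\,p_0(A_jx-z).$$
For generic $z$ its poles are the distinct points $A_j^{-1}z$. So the set $\{A_j\}$ is determined by $F_{Y_1}$, and does not depend on $\gamma$. The same holds at $y_0$. Since the neighbor relation is symmetric, the two sets of differentials are inverse to each other. This proves (b).
\end{proof}

We record one consequence of the definitions. Suppose that $\cF$ contains the inclusion $\iota$ of $D$ and is the closure of the set of iterated neighbors of $\iota$. Let $C$ be a convex neighborhood of the center of $D$ on which all the radial extensions $\hat\gamma$ are defined. Then
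\begin{equation}\label{extend}
\mbox{if every $\hat\gamma(C)$ consists of good points, every $\hat\gamma$ is conformal on $C$.}
\end{equation}
Indeed, $\hat\iota$ is the inclusion of $C$. If $\hat\gamma$ is conformal on $C$, its compositions with the sheets are conformal maps on $C$, and so they are the $\hat\gamma_j$. Induction and passage to the limit give (\ref{extend}). They also show that the sheets over $\hat\gamma$ are given by the $\hat\gamma_j$.

\begin{proposition}\label{cross}
In the situation of Lemma \ref{count}, $T$ is regular at $(x_0,y_0)$.
\end{proposition}

\begin{proof}
We use induction on $k$, for all admissible families at once.

\emph{One sheet.} Suppose $k=1$. By Lemma \ref{count}(a) and its transpose, $y_0$ is isolated in $K_{x_0}$ and $x_0$ is isolated in $K^{y_0}$. Choose a ball $X_1$ about $x_0$ with $K^{y_0}\cap\bar X_1=\{x_0\}$. Then choose a ball $Y_1$ about $y_0$ with $K_{x_0}\cap\bar Y_1=\{y_0\}$, so small that $Y_1\times X_1$ is a window for $T^t$. Finally choose a ball $X_2\subset X_1$ about $x_0$ such that $X_2\times Y_1$ is a window for $T$. Put
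$$H(x,x')=T_{Y_1}T^t_{X_1}\big(p(\cdot,x')\big)(x),\qquad x\in X_2,\ x'\in X_1 .$$
For almost every $x'$, Lemma \ref{window} shows that $T^t_{X_1}(p(\cdot,x'))$ is a harmonic form on $Y_1$ plus a combination of the $p(\cdot,z)$ with $z\in R_{x'}\cap Y_1$. These points $z$ avoid any given set of measure zero, for almost every $x'$. A second use of the lemma shows that $H(\cdot,x')$ agrees almost everywhere with a form harmonic off a finite subset of $X_2$.

Let $f$ be the sheet over $\gamma$ with $f(x_0)=y_0$, and $\theta_0$ its multiplicity. Let $x=\gamma(b)$ with $b\in D$ near $a$. Since $k=1$, for almost every such $x$ we have $R_x\cap Y_1=\{f(x)\}$ and $R^{f(x)}\cap X_1=\{x\}$. So $H(x,x')=\theta_0^2\,p(x,x')$ for almost every $x$ in a nonempty open set. By unique continuation this holds almost everywhere on $X_2\times X_1$.

Now fix $x$ and compare the poles at $x'=x$. By (\ref{op}), the terms of $H$ with a pole there come from the paths $x\to y\to x$ in $R$, along which the tangent maps cancel. Hence
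$$\sum_{y\in R_x\cap Y_1}\theta(x,y)^2=\theta_0^2\qquad\mbox{for almost every }x\in X_2 .$$
The multiplicities are nonzero integers, so $\#(R_x\cap Y_1)\le\theta_0^2$. Proposition \ref{bounded} finishes this case.

\emph{Several sheets.} Suppose $k\ge2$. Choose balls $X_1$ and $Y_1$ about $x_0$ and $y_0$, relatively compact in $X$ and $Y$, with $K^{y_0}\cap\bar X_1=\{x_0\}$ and $K_{x_0}\cap\bar Y_1=\{y_0\}$. Choose smaller balls $X_2,Y_2$ about these points such that $K$ misses $\bar X_2\times\partial Y_1$ and $\partial X_1\times\bar Y_2$. From now on, good points and sheets refer to $X_1\sqcup Y_1$.

Let $D'\subset\gamma(D)$ be a small ball with $x_0\in\partial D'$. Consider on $\bar D'$ the maps $\gamma'\gamma^{-1}$, where $\gamma'\in\cF$ and $\gamma'(a)\in\{x_0,y_0\}$. By compactness and Lemma \ref{count}, they form an admissible family for $X_1\sqcup Y_1$ if $D'$ is small, and each has exactly $k$ neighbors. Let $\cF'$ be the closure of the set of iterated neighbors of the inclusion $\iota$ in this family. It is admissible as well. We now use the letter $\gamma$ for its members.

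Let $c$, $B$ and $\Sigma$ be formed as in Section 4 from the $k$ neighbors $\iota_j$ of $\iota$. Take $D'$ so small that all radial extensions of members of $\cF'$ map $\bar B$ into $X_2\sqcup Y_2$. Let $C_s$ be tubes as in (\ref{tubes}). We claim that all the sets $\hat\gamma(C_1)$ consist of good points.

This holds for $C_0$. Suppose that it holds for $C_s$, and let $a'\in\partial C_s\setminus D'$. By (\ref{extend}), the $\hat\gamma$ form an admissible family on a ball in $C_s$ with $a'$ on its boundary. We show that no $\hat\gamma$ has all its $k$ neighbors agreeing at $a'$.

Suppose that one does. Its value at $a'$ and the common value of its neighbors form a pair $\{x_1,y_1\}$. By Lemma \ref{count}(b), the closed set
$$\cF''=\big\{\gamma'\in\cF':\hat\gamma'(a')\in\{x_1,y_1\}\big\}$$
contains all neighbors of its members. Write $\gamma$ as a limit of iterated neighbors $\gamma^{(i)}$ of $\iota$. For large $i$, the local inverse of $\gamma^{(i)}$ is defined near $\gamma(c)$ and is a composition of sheets. So $(\gamma^{(i)})^{-1}\gamma$ is the germ at $c$ of an iterated neighbor of $\gamma$. These germs converge to that of $\iota$, and hence $\iota\in\cF''$. But then the $\hat\iota_j$ agree at $a'$. This is impossible, since $a'\notin\Sigma$.

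The induction hypothesis therefore applies at $a'$ to every $\hat\gamma$ and every one of its neighbors. With Lemma \ref{count}(a) and the choice of $X_2,Y_2$, it shows that each $\hat\gamma(a')$ is good. So the compact set $\bigcup_\gamma\hat\gamma(\bar C_s)$ consists of good points, and $s$ can be increased if $s<1$. This proves the claim.

By (\ref{extend}), the $\hat\iota_j$ are conformal near almost every point of $B$ and are the sheets there. So they are conformal on $B$, and $T_c$ on $B\times Y_1$ is a combination of their graphs. Since $x_0\in B$, the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}

We saw in Section 2 that cycles of the stated form are self dual. For the converse, it is enough to show that every point of $M$ is good. The sheets then form a finite covering of $M$. Its components are conformal correspondences $V_j$, on which the multiplicities are constant. Thus $T_c=\sum a_j[V_j]$, and $T_0=T-T_c$ is a null integral cycle.

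If some good point has no sheets, then $F=0$ by unique continuation, and so $T_c=0$. We exclude this case. By Proposition \ref{start} we may also assume $W\not\equiv0$.

Take $X=Y=M$. Call an open subset of $X\sqcup Y$ \emph{saturated} if its points are good, its sheets map it into itself, and each of its components meets $\{W\ne0\}$. Let $\Omega$ be the union of all saturated sets. It is saturated, and it contains both copies of $M_*$. A \emph{word} is a finite composition of sheets over $\Omega$. Words can be continued along every path in $\Omega$, and their local inverses are words. Let $D\subset\Omega$ be a ball. We verify the hypotheses of Lemma \ref{compact} for the family of all words on $D$.

For (i), we bound $e^u$ from below on every compact subset of $\Omega$, uniformly over all words. Conformal invariance of $|W|g$ gives $|W|\le Ce^{2u}$. This is the desired bound on some ball in each component of $\Omega$. By the trace of (\ref{prolong}), the function $v=e^{(n-2)u/2}$ satisfies
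$$|\Delta v|\le C\big(v+v^{(n+2)/(n-2)}\big).$$
So $\min(v,1)$ is a positive supersolution of $\Delta+2C$, where $\Delta=d^*d$. The weak Harnack inequality \cite[Theorem 8.18]{GT} carries the lower bound along any finite chain of balls in $\Omega$.

Suppose that (ii) fails. Then there are words $\gamma^{(i)}$ and points of $D$ at which $w=w_i\to\infty$ and $e^u\ge\eta w_i$. Near each such point, $D$ contains a ball of radius comparable to $1/w_i$ on which $e^u$ is comparable to $w_i$ and $|\nabla d\gamma^{(i)}|\le Cw_i^2$. By the inverse function theorem, $\gamma^{(i)}$ has a local inverse on a ball of fixed radius contained in $\Omega$. A subsequence of these balls has a common point. At that point the conformal factors of the inverse words tend to zero. This contradicts the bound just proved.

By Lemma \ref{compact}, the closure $\cF$ of the words on $\bar D$ is compact and consists of conformal maps. If $\gamma=\lim\gamma^{(i)}$, then each point of $\gamma(D)$ lies in $\gamma^{(i)}(D)$ for large $i$. So $\gamma(D)\subset\Omega$, and the neighbors of $\gamma$ are limits of words. Thus $\cF$ is admissible.

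By Lemma \ref{count}(a) and Proposition \ref{cross}, all the sets $\gamma(\bar D)$ consist of good points. By compactness, the radial extensions exist on a slightly larger concentric ball $D^+$ and map it to good points. They are conformal by (\ref{extend}), and the union of their images is saturated. Hence $D^+\subset\Omega$. So $\Omega$ contains the boundary of each ball in it, and $\Omega=X\sqcup Y$. \qed

\section{Appendix: the maximum principle}

We prove Proposition \ref{max}. We use H\"ormander's Carleman estimate \cite[Theorem 8.3.1]{Ho} in the following weak form. If $\varphi$ is a weight on a small closed ball $\bar X$, then
\begin{equation}\label{carleman}
\|e^{k\varphi}u\|_{L^2}\le C\|e^{k\varphi}\Delta u\|_{L^2}\qquad\mbox{for }u\in H_0^2(X)\mbox{ and large }k .
\end{equation}
The estimate holds for forms, because $\Delta$ has scalar principal part and the full estimate absorbs terms of lower order. By summing over a basis, it also holds for forms with values in a Hilbert space.

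Since $\Delta P=P\Delta=dd^*$ is a differential operator, the distribution kernel of $TP=PT$ is annihilated off $K$ by both $\Delta_x$ and $\Delta_y$. It is therefore smooth off $K$. By (\ref{op}) it agrees there almost everywhere with $F$, and we denote it by $F$.

Suppose that $\rho=\varphi(x)+\psi(y)$ has a local maximum on $K$ at $(x_0,y_0)$. We may assume that $\varphi(x_0)=\psi(y_0)=0$. After subtracting small multiples of the squared distances, there are balls $X,Y$ such that $\rho<0$ on $K\cap(\bar X\times\bar Y)$ except at $(x_0,y_0)$. Choose $\chi_1\in C_c^\infty(X)$ and $\chi_2\in C_c^\infty(Y)$ equal to $1$ near $x_0$ and $y_0$. Let $N$ be the set where $x\in\supp d\chi_1$ or $y\in\supp d\chi_2$. There is $b>0$ such that $\rho<-4b$ on $K\cap N\cap(\bar X\times\bar Y)$.

Fix a ball $Y'$ about $y_0$ on which $\chi_2=1$ and $\psi>-b$. Since $d\psi\ne0$, there is $\epsilon\in(0,b)$ such that $Y''=Y'\cap\{\psi>2\epsilon\}$ is nonempty. Fix a ball $X'$ about $x_0$ on which $\chi_1=1$ and $|\varphi|<\epsilon$. On $\bar X\times\bar Y$ choose a smooth function $\zeta$ equal to $1$ near $K$, with support so close to $K$ that $\rho<\epsilon$ on $\supp\zeta$ and $\rho<-4b$ on $N\cap\supp\zeta$. Then $F_1=(1-\zeta)F$ is smooth, and $\Delta_xF_1$ and $\Delta_yF_1$ are supported in $\supp\zeta$.

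For large integers $k$, put $\|\beta\|_k=\|e^{k\psi}\beta\|_{L^2(Y)}$. Let $\Pi_k$ be the orthogonal projection, for this norm, onto the orthogonal complement of the closed subspace $\Delta H_0^2(Y)$. Decompose
\begin{equation}\label{split}
\chi_2\Delta_yF_1(x,\cdot)=\Delta u_k(x)+r_k(x),\qquad u_k(x)\in H^2_0(Y),
\end{equation}
where $r_k=\Pi_k\chi_2\Delta_yF_1$. Since $\Pi_k$ annihilates $\Delta_y(\chi_2\Delta_xF_1)$,
$$\Delta_xr_k=-\Pi_k[\Delta_y,\chi_2]\Delta_xF_1 .$$
Hence $e^{k\varphi}\|\Delta_xr_k\|_k\le Ce^{-4bk}$ on $X$. On $\supp d\chi_1$ the same bound holds for $r_k$ and its first derivatives in $x$. Applying (\ref{carleman}) to $\chi_1r_k$ gives
$$\int_{X'}\|r_k(x)\|_k^2\,dx\le Ce^{-6bk}.$$
So $\sum_ke^{4bk}\|r_k(x)\|_k^2$ is finite for almost every $x\in X'$.

Fix such an $x$. Then $\|r_k\|_k\le Ce^{-2bk}$. Since $\Delta(u_{k+1}-u_k)=r_k-r_{k+1}$, the estimate (\ref{carleman}) for $\psi$ gives $\|u_{k+1}-u_k\|_k\le Ce^{-2bk}$. On $Y'$ we have $\psi>-b$. So in $L^2(Y')$ we have $r_k\to0$, and $u_k$ converges to some $u$ with $\Delta(F_1(x,\cdot)-u)=0$.

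The left side of (\ref{split}) is supported where $\psi<2\epsilon$, and the decomposition is orthogonal. By (\ref{carleman}) again, $\|u_k\|_k\le Ce^{2\epsilon k}$. Hence $u=0$ on $Y''$. Also $\zeta(x,\cdot)=0$ on $Y''$. Thus $F_1(x,\cdot)-u$ is a smooth solution of the Laplace equation on $Y'$ which, for almost every $x$, agrees on $Y''$ with
$$\sum_{y\in R_x}\theta(x,y)\,A_{x,y}^*\,p(y,\cdot).$$
By unique continuation the two agree on the connected set $Y'\setminus R_x$. The sum has a pole at each point of $R_x$, so $R_x\cap Y'=\emptyset$. This holds for almost every $x\in X'$. Therefore $T_c=0$ on $X'\times Y'$, contrary to $(x_0,y_0)\in K$. \qed

\end{document}
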